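\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\BF{{\mathbf F}}
\newcommand\BP{{\mathbf P}}
\newcommand\BQ{{\mathbf Q}}
\newcommand\BZ{{\mathbf Z}}
\newcommand\CL{{\mathcal L}}
\newcommand\CM{{\mathcal M}}
\newcommand\CO{{\mathcal O}}
\newcommand\CR{{\mathcal R}}
\newcommand\CS{{\mathcal S}}
\newcommand\Fb{\overline{\mathbf F}_p}
\newcommand\kb{\overline{k}}
\newcommand\Lb{\overline{\Lambda}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Alb{Alb}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\Tr{Tr}

\begin{document}

\title[Forced divisors of polarization degrees]
{Forced divisors of polarization degrees\\ over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Abelian variety, isogeny, polarization, Witt group}
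\subjclass[2020]{Primary 14K02; Secondary 11G10, 14K15}

\begin{abstract}
We determine all pairs consisting of a field $k$ and an integer $N>1$ for which
some isogeny class of abelian varieties over $k$ has all of its polarization
degrees divisible by $N$. Such a class exists if and only if $k$ is not
algebraic over a finite field and $N$ divides the order of an anisotropic
symplectic Galois module over $k$. When it exists, it can be chosen to have
geometric endomorphism ring $\BZ$. We deduce that, among the fields that are not
algebraic over a finite field, only the separably closed and the real closed
ones have a principally polarized variety in every isogeny class.

This extends results of Howe and of Silverberg and Zarhin, who obtained examples
over number fields and over certain other fields by twisting powers of elliptic
curves.
\end{abstract}

\maketitle

\section{Introduction}

Let us call an abelian variety $X$ over a field $k$ \emph{$N$-obstructed} if $N$
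divides the degree of every polarization of every abelian variety isogenous to
$X$. Howe \cite[Theorem~1.1]{Howe} constructed a simple $p^2$-obstructed variety
under three hypotheses: the prime $p$ is odd, $k$ has a Galois extension of
degree $p$, and some elliptic curve over $k$ has neither complex multiplication
nor a $p$-isogeny over $k$. In this paper we replace these hypotheses with a
condition that is necessary as well as sufficient, and that applies to every
field and every $N$.

The condition involves only the absolute Galois group $G$ of $k$ and its action
on roots of unity. A \emph{symplectic module} over $k$ is a finite $G$-module
$M$, of order invertible in $k$, with a nondegenerate alternating
$G$-equivariant pairing $M\times M\to(k^{\mathrm{sep}})^*$. A submodule is
\emph{isotropic} if the pairing is trivial on it, and $M$ is \emph{anisotropic}
if it has no nonzero isotropic submodule.

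\begin{theorem}
\label{Tmain}
For a field $k$ and an integer $N>1$ the following are equivalent.
\begin{enumerate}
\item[(a)] There is an $N$-obstructed abelian variety over $k$.
\item[(b)] There is an $N$-obstructed abelian variety $X$ over $k$ with
$\End X_{\kb}=\BZ$.
\item[(c)] The field $k$ is not algebraic over a finite field, and $N$ divides
the order of an anisotropic symplectic module over $k$.
\end{enumerate}
\end{theorem}

In Howe's situation the $p$-torsion of the elliptic curve is anisotropic. Thus
the extension of degree $p$ is not needed, $p$ may be $2$, and the example may be
taken absolutely simple. Condition (c) also holds whenever $k$ has a discrete
valuation whose residue characteristic does not divide $N$
(Proposition~\ref{Pvaluation}). For instance, it holds for all $N$ over
$\mathbf C((t))$, although every elliptic curve over that field has a
$p$-isogeny when $p\equiv1\bmod 12$. The varieties we construct have very large
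dimension, and we make no attempt to reduce it.

Theorem~\ref{Tmain} leads to a converse of the classical fact that over an
algebraically closed field every isogeny class is principally polarizable.

\begin{theorem}
\label{Tfields}
Let $k$ be a field that is not algebraic over a finite field. Every isogeny class
of abelian varieties over $k$ contains a principally polarized variety if and
only if $k$ is separably closed or real closed.
\end{theorem}

In Part~\ref{PARTresidues} we attach to a polarization a class in a Witt group,
its residue, and we show that (a) implies (c). In Part~\ref{PARTgeometry} we show
that the residues of any polarized variety at finitely many primes can be
transferred, up to sign, to a variety with endomorphism ring $\BZ$. In
Part~\ref{PARTlarge} we produce residues that are as large as the Galois group
permits, and we prove Theorem~\ref{Tmain} in Section~\ref{SSproof}. In
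Part~\ref{PARTfields} we prove Theorem~\ref{Tfields} and show that its hypothesis
on $k$ cannot be dropped.

The first $p$-obstructed varieties were found in positive characteristic by
Silverberg and Zarhin \cite{SZ1}. Following Howe's work, they proved (a) for every
number field and every $N$ \cite{SZ2}. The examples in \cite{Howe,SZ1,SZ2} are
geometrically isogenous to powers of elliptic curves. Booker and Sutherland
\cite{BS} recently used a parity argument to exhibit particular abelian surfaces
over $\BQ$, with geometric endomorphism ring $\BZ$, that are not isogenous to
Jacobians. Finite fields were treated by Howe \cite{HoweFinite}.

Equivariant Witt groups, their residue maps, and their study by hyperelementary
induction are established tools; see \cite{Dress,BT}. That the complement of the
fixed part in the Jacobian of a general hyperplane section has few endomorphisms
is also a known principle; see Ciliberto and van der Geer \cite{CG} and Qiu
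\cite{Qiu}. Our addition to it is a finite group of symmetries that controls the
residues. We do not use Theorem~3.2 of \cite{Howe}, whose error is described in
the corrigendum to that paper.

\medskip\noindent
\textbf{Conventions and notation.}
Morphisms and polarizations are defined over the base field. Representations and
homomorphisms of profinite groups are continuous. Except in Lemma~\ref{Lchar},
$p$ is a prime different from the characteristic of $k$, and
$\chi\colon G\to\BF_p^*$ is the cyclotomic character. We write $V_pX$ for the
rational Tate module of $X$ and $e_\lambda$ for the Weil pairing on it given by a
polarization $\lambda$. A form $b$ has \emph{multiplier} $\xi$ if
$b(gx,gy)=\xi(g)b(x,y)$. The dual of a lattice $\Lambda$ with respect to a form
is $\Lambda^\#$.

By \emph{Tate's theorem} we mean that for an abelian variety $B$ over a finitely
generated field, $V_pB$ is semisimple and
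$\End_GV_pB=(\End B)\otimes\BQ_p$. This is due to Tate, Zarhin, Mori, and
Faltings; see \cite{FW,Zarhin}. We also use the theorem of Artin and Schreier: a
nontrivial finite subgroup of $G$ has order $2$ and a real closed fixed field.

\section{Residues of polarizations}
\label{PARTresidues}

\subsection{The Witt group}
If $I$ is an isotropic submodule of a symplectic module $M$, then $I^\perp/I$ is
symplectic. We call $I$ \emph{Lagrangian} if $I=I^\perp$. Let $W_p$ be the Witt
group of $p$-primary symplectic modules, that is, their monoid under orthogonal
sum modulo the modules that have a Lagrangian. We recall some standard facts (see
\cite[\S6]{QSS}). The modules $M$ and $I^\perp/I$ have the same class, and each
class $w$ contains a unique anisotropic module up to isometry. We write $|w|$ for
the order of this module; it divides the order of every module in $w$. A simple
submodule of an anisotropic module is nondegenerate, so an anisotropic module is
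an orthogonal sum of simple symplectic modules. Since $M/I^\perp$ is the Cartier
dual of $I$, the parity of the multiplicity of a simple symplectic module as a
composition factor of $M$ depends only on the class $[M]$.

A \emph{symplectic form} on a $\BQ_p$-representation $V$ of $G$ is a
nondegenerate alternating equivariant form $e$ with values in $\BQ_p(1)$. If
$\Lambda\subseteq\Lambda^\#$ is a stable lattice, then $\Lambda^\#/\Lambda$ is a
symplectic module. Its class $\partial e\in W_p$ is the \emph{residue} of $e$.
Comparing two lattices with their intersection shows that $\partial e$ does not
depend on $\Lambda$. The residue is additive, it commutes with extension of the
base field, and it is a locally constant function of $e$. It is unchanged when
$e$ is multiplied by a square. Multiplying $e$ by a unit changes the residue by an
automorphism of $W_p$ that preserves $|\cdot|$.

For a polarization $\lambda$ of $X$, the residue $\partial e_\lambda$ is the class
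of the $p$-primary part of $\ker\lambda$. Hence, if $f\colon X\to Y$ is an isogeny
and $\nu$ is a polarization of $Y$, then
\begin{equation}
\label{Edivides}
|\partial e_{f^*\nu}|\ \text{ divides }\ \deg\nu .
\end{equation}
In the other direction, $\lambda$ descends to $X/I$ for every isotropic subgroup
scheme $I$ of $\ker\lambda$ \cite[\S23, Corollary to Theorem~2]{Mumford}. So some
variety isogenous to $X$ has a polarization whose degree has $p$-part
$|\partial e_\lambda|$ and agrees with $\deg\lambda$ away from $p$.

\begin{lemma}
\label{Lapprox}
Let $B$ be an abelian variety over a finitely generated field, and suppose we are
given a symplectic form $f_p$ on $V_pB$ for each $p$ in a finite set $\Sigma$.
Then $B$ has a polarization $\lambda$ with $\partial(ce_\lambda)=\partial(cf_p)$
for all $p\in\Sigma$ and $c\in\BQ_p^*$.
\end{lemma}

\begin{proof}
Let $H$ be the $\BQ$-vector space spanned by the symmetric homomorphisms from $B$
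to its dual. By Tate's theorem $f_p$ comes from $H\otimes\BQ_p$. As $\BQ_p^*$ has
finitely many square classes, the required equalities at $p$ hold on a
neighborhood of $f_p$. The ample cone is open in $H\otimes\mathbf R$, so by weak
approximation it contains an element of $H$ lying in all of these neighborhoods.
Multiply this element by the square of a suitable integer.
\end{proof}

\subsection{Primes that cannot be forced}

\begin{lemma}
\label{Lchar}
Suppose $k$ has characteristic $p$ and $X$ has a polarization of degree $d$. Then
a variety isogenous to $X$ has a polarization whose degree is the prime-to-$p$
part of $d$.
\end{lemma}

\begin{proof}
First let $k$ be perfect. It suffices to show that if the $p$-primary part $K$ of
the kernel is nonzero, then it has a nonzero isotropic subgroup scheme. If $K$ is
not local-local, then its multiplicative part is nonzero, because $K$ is
self-dual, and this part is isotropic. Otherwise $K$ contains $\alpha_p$. The
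pairings on $\alpha_p$ are the truncated exponentials $\exp(cxy)$ with $c\in k$.
They are symmetric, so $\alpha_p$ is isotropic when $p$ is odd. If $p=2$ and
$c\ne0$, then $\alpha_2$ has an orthogonal complement. This is nonzero because $K$
has square order, so it contains a second $\alpha_2$, with parameter $c'$ say.
Choose $(a,a')\ne(0,0)$ with $ca^2+c'a'^2=0$. Then $x\mapsto(ax,a'x)$ embeds
$\alpha_2$ isotropically.

For general $k$ we obtain the desired variety over some $k^{1/p^n}$. We carry it
to $k$ by the field isomorphism $x\mapsto x^{p^n}$. The result is isogenous to
$X^{(p^n)}$, and hence to $X$.
\end{proof}

\begin{lemma}
\label{Lfinite}
If $k$ is algebraic over a finite field, then no abelian variety $X$ over $k$ is
$p$-obstructed.
\end{lemma}

\begin{proof}
We may assume $k=\BF_q$. Frobenius acts semisimply on $V_pX$, and its
characteristic polynomial is a product of polynomials $x^{\deg h}h(x+q/x)$ with
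$h\in\BZ[x]$ monic and irreducible. Let $a$ be a root of such an $h$. If
$a^2\ne4q$, put $R=\BZ[a]$ and let Frobenius act on $R^2$ by the companion matrix
of $x^2-ax+q$. If $a^2=4q$, put $R=\BZ[a/2]$ and let it act by the scalar $a/2$.
In both cases the action is semisimple over $\BQ$ and has determinant $q$ over
$R$. Since $R$ is monogenic, there is a linear map $t\colon R\to\BZ$ for which the
form $t(xy)$ is perfect. Then $t\circ\det$ is a perfect alternating form on $R^2$
that Frobenius multiplies by $q$. The sum of the spaces $R^2\otimes\BQ_p$ is
isomorphic to $V_pX$, so $V_pX$ has a symplectic form with residue $0$. By
Lemma~\ref{Lapprox} some polarization of $X$ has residue $0$, and it descends to
one of degree prime to $p$.
\end{proof}

\section{Varieties with endomorphism ring $\BZ$ and prescribed residues}
\label{PARTgeometry}

If $\End X=\BZ$, then every polarization in the isogeny class of $X$ pulls back to
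a rational multiple of a single polarization $\mu$. To obtain an obstruction we
must therefore control the residues of all multiples of $e_\mu$. The purpose of
this part is to prove the following.

\begin{proposition}
\label{Ptransfer}
Let $k$ be an infinite finitely generated field, let $\Sigma$ be a finite set of
primes invertible in $k$, and let $(B,\lambda)$ be a nonzero polarized abelian
variety over $k$. There is a polarized abelian variety $(X,\mu)$ over $k$ such
that $\End X_{\kb}=\BZ$ and $\partial(ce_\mu)=-\partial(ce_\lambda)$ for all
$p\in\Sigma$ and $c\in\BQ_p^*$.
\end{proposition}

\subsection{A finite group}

\begin{lemma}
\label{Lgroup}
There are a finite group $\Gamma$ of order at least $8$ and an absolutely
irreducible $\BQ\Gamma$-module $L$, with a positive definite invariant form $b$,
such that for every $p\in\Sigma$\textup{:}
\begin{enumerate}
\item the reduction of $L$ modulo $p$ has no trivial composition
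factor\textup{;}
\item for every $c\in\BQ_p^*$, some $\Gamma$-stable lattice in $L\otimes\BQ_p$ is
self-dual for $cb$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lemma does not involve $k$, so we may assume $3\in\Sigma$. Let $p\in\Sigma$ be
odd, and choose a prime $r\equiv1\bmod4$ with $(p/r)=-1$. Let $g$ generate a
cyclic group of order $2(p-1)$, and form
$\Delta=\langle g\rangle\rtimes\BF_r^*$, where squares act trivially and
nonsquares send $g$ to $g^p$. The element $z=g^{p-1}$ is central, and
$\Delta/\langle z\rangle\cong\BF_p^*\times\BF_r^*=(\BZ/pr)^*$. Put
$\Gamma_p=(\BZ/pr)\rtimes\Delta$. The subgroup $(\BZ/pr)\times\langle z\rangle$ is
cyclic and normal, and the quotient of $\Gamma_p$ by it permutes its faithful
characters simply transitively. Inducing one of them gives an irreducible
character $\Xi$ of $\Gamma_p$ with rational values.

We claim that no simple $\BF_p\Gamma_p$-module $M$ in the reduction of $\Xi$ is
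self-dual. The normal subgroup $\BZ/p$ acts trivially on $M$. The characters of
the abelian group $(\BZ/r)\times\langle g\rangle$ on $M\otimes\Fb$ are given by
pairs $(\zeta,x)$, where $\zeta$ has order $r$ and $x^{p-1}=-1$. By Clifford's
theorem they form one orbit under $\BF_r^*$ and Frobenius. Frobenius sends
$(\zeta,x)$ to $(\zeta^p,-x)$, so this orbit is
\[
\{(\zeta^a,(a/r)\,x):a\in\BF_r^*\}.
\]
If it contained $(\zeta^{-1},x^{-1})$, then $(-1/r)=1$ would give $x^2=1$, contrary
to $x^{p-1}=-1$. This proves the claim.

The simple factor $L_p$ of $\BQ\Gamma_p$ belonging to $\Xi$ has center $\BQ$, so it
is an absolutely irreducible module for $\Gamma_p\times\Gamma_p$ acting by left
and right multiplication. Let $L'$ be the tensor product of the $L_p$ for odd
$p\in\Sigma$, with a positive definite invariant form $b'$. Put
\[
\Gamma=D_8\times\prod_p(\Gamma_p\times\Gamma_p),\qquad
L=\BQ^2\otimes L',\qquad b=b'\perp b',
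\]
where $D_8$ is the group of signed permutations of the coordinates of $\BQ^2$.

For odd $p\in\Sigma$, the claim shows that the reduction of $L$ has no self-dual
composition factor, which gives (1). If $\Lambda$ is maximal among the stable
lattices integral for $cb$, then $\Lambda^\#/\Lambda$ has no nonzero isotropic
submodule. It is thus a sum of self-dual simple modules, so it is zero. This gives
(2).

For $p=2$, statement (1) holds because the subgroup $\BZ/3$ of $\Gamma_3\times1$
fixes no nonzero vector of $L$. For (2), take a maximal stable lattice $\Lambda$ in
$L'\otimes\BQ_2$ integral for $cb'$. As before $\Lambda^\#/\Lambda$ is semisimple,
so $2\Lambda^\#\subseteq\Lambda$. The lattice of pairs
$(x,y)\in\Lambda^\#\times\Lambda^\#$ with $x-y\in\Lambda$ is then stable and
self-dual.
\end{proof}

\subsection{Proof of Proposition~\ref{Ptransfer}}
Fix a stable lattice $L_0\subset L$ on which $b$ is integral. The group $\Gamma$
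acts on $A=B\otimes L_0$ and preserves its polarization $\lambda\otimes b$. Let
$Z=A\times(\BP^1)^\Gamma$, with $\Gamma$ permuting the lines, and let
$n=\dim Z$. The action on $Z$ is free outside a closed set of codimension at least
$\#\Gamma/2\ge3$. By taking a norm we find a very ample bundle $\CM$ on $Z/\Gamma$
whose pullback is the exterior product of a bundle on $(\BP^1)^\Gamma$ and a
bundle on $A$ inducing a multiple of $\lambda\otimes b$.

A general two-dimensional linear section $Y_0$ of $Z/\Gamma$ is smooth, and
$\Gamma$ acts freely on its preimage $Y$ in $Z$. The smooth variety
$Z\setminus Y$ is a union of $n-2$ affine open sets, so its geometric cohomology
with compact supports vanishes in degrees less than $3$. Therefore $Y$ is
geometrically connected and $\Alb Y\to A$ is an isogeny.

Let $\Pi$ be the complete linear system of $\CM^m$ on $Y_0$, where $m\ge2$ is
large. For a smooth member $C_0$, let $C$ be its preimage in $Y$. This is a smooth
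ample divisor, so it is geometrically connected, and its Jacobian $(J,\theta)$
maps onto $A$. Let $J'$ be the largest abelian subvariety in the kernel. We define
$X$ to be the image of $\sum_{\gamma\in\Gamma}\gamma$ on $J'\otimes L_0$, and we
let $\mu_0$ be the restriction of $\theta\otimes b$ to $X$.

\medskip\noindent\emph{The residues.}
The orthogonal complement of $V_pJ'$ in $V_pJ=H^1(C_{\kb},\BQ_p(1))$ is
$H^1(A_{\kb},\BQ_p(1))$, with the form $x\cup y\cup[C]$. Here $[C]=mh^{n-1}$, where
$h$ is the class of the pullback of $\CM$, so the form is a positive rational
multiple of the one dual to $e_\lambda\otimes b$. We tensor with $L$ and take
invariants. Since $(L\otimes L)^\Gamma$ is a line, we get
\begin{equation}
\label{Esplit}
(V_pJ\otimes L)^\Gamma\cong(V_pX,e_{\mu_0})\perp(V_pB,de_\lambda)
\end{equation}
for a positive integer $d$ that does not depend on $p$.

Let $p\in\Sigma$. A lattice as in Lemma~\ref{Lgroup}(2) defines a self-dual lisse
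sheaf $\CL$ on $C_0$. By Lemma~\ref{Lgroup}(1), the sheaf $\CL/p\CL$ has no
geometric cohomology in degrees $0$ and $2$. Thus $H^1(C_{0,\kb},\CL(1))$ is free of
rank $(2g(C_0)-2)\dim L$, and its Poincar\'e pairing is perfect. Pullback to $C$
identifies it with a $G$-stable lattice in the left side of \eqref{Esplit},
self-dual for $c/\#\Gamma$ times the form there. As $c$ is arbitrary, every
multiple of that form has residue $0$. So $\mu=d\mu_0$ has the required residues.
The formula for the rank also shows that $X\ne0$ when $m$ is large.

\medskip\noindent\emph{The generic member.}
Let $K=\kb(\Pi)$, and let $C_K$, $J_K$, $J'_K$, $X_K$ belong to the generic member.
Let $\Omega$ be the complement in $(Y\times Y)_{\kb}$ of the graphs of the elements
of $\Gamma$. Two distinct points of $Y_0$ impose independent conditions on $\Pi$,
so
\[
\{(x,y,C_0)\in\Omega\times\Pi:\ x,y\in C\}
\]
is a projective bundle over $\Omega$. It is smooth, and its Picard group is
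generated by pullbacks from $Y\times Y$ and from $\Pi$. Its generic fiber over
$\Pi$ is $C_K\times C_K$ with the graphs removed. Hence every divisor class on
$C_K\times C_K$ is a combination of graphs and of a class from $Y\times Y$. A class
of the latter sort induces an endomorphism of $J_K$ that factors through $\Alb Y$
and so kills $J'_K$. Every endomorphism of $J_K$ has a multiple that is induced by a
divisor, so $\BQ\Gamma$ maps onto $(\End J'_K)\otimes\BQ$. The $L$-isotypic part of
$J'_K$ is isogenous to $X_K^{\dim L}$, and $\BQ\Gamma$ acts on it through
$\End_\BQ L$. It follows that $\End X_K=\BZ$.

The sections of $\CM^m$ generate the $2$-jets at each point of $Y_0$. Having a
singularity other than a node at a given point is therefore a condition of
codimension $4$, and the members with such a singularity somewhere have codimension
at least $2$ in $\Pi$. So $J_K$ has semistable reduction at every point of
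codimension $1$ of $\Pi_{\kb}$. The inertia groups at these points act unipotently
on the Tate module. They act on $\End X_{\overline K}$ through finite groups, and
hence trivially. By purity of the branch locus the Galois action on
$\End X_{\overline K}$ factors through the fundamental group of the projective
space $\Pi_{\kb}$, which is trivial. Thus $\End X_{\overline K}=\BZ$.

\medskip\noindent\emph{Specialization.}
Fix a prime $\ell$ invertible in $k$, and let $\mathcal G$ be the $\ell$-adic Galois
image of the generic $X$ over $k(\Pi)$. By Tate's theorem, every open subgroup of
$\mathcal G$ has commutant $\BQ_\ell$. The field $k$ is Hilbertian and the Frattini
subgroup of $\mathcal G$ is open, so some smooth member $C_0$ defined over $k$ has
the same Galois image $\mathcal G$; this is Serre's argument
\cite[\S10.6]{Serre}. For that member, $\End X_{\kb}=\BZ$.\qed

\section{Isogeny classes with large residues}
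\label{PARTlarge}

Let $V$ be a $\BQ_p$-representation of $G$ with two symplectic forms $e$ and $e'$.
We call $(V,e,e')$ a \emph{geometric triple} if it is obtained by base extension
from a finitely generated subfield of $k$ over which $V$ is a direct summand of the
rational Tate module of an abelian variety. Most of this part is devoted to the
following statement.

\begin{proposition}
\label{Plarge}
For every nonzero anisotropic $p$-primary symplectic module $M$ there is a
geometric triple $(V,e,e')$ such that $|\partial(ce)-\partial(ce')|\ge\#M$ for all
$c\in\BQ_p^*$.
\end{proposition}

It is enough to check the inequality for $c=1$ and $c=p$.

\subsection{The prime $2$}
Call an element $g$ of a finite group \emph{balanced} if it has odd order and
$g^{-1}$ is conjugate to $g^{2^j}$ for some $j\ge0$.

\begin{lemma}
\label{Ltwo}
Let $g\ne1$ be a balanced element of a finite quotient $\Gamma$ of $G$. There is a
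Jacobian $J$ over $k$ such that $G$ acts on $J[2]$ through $\Gamma$, and $g$ acts
nontrivially on the anisotropic module in the class of $J[2]$.
\end{lemma}

\begin{proof}
Let $P$ be a Sylow $2$-subgroup of $\Gamma$, let $f\in k[x]$ be a separable
polynomial whose set of roots is isomorphic to $\Gamma/P$, and let $J$ be the
Jacobian of $y^2=f(x)$. As $f$ has odd degree,
$\BF_2[\Gamma/P]\cong J[2]\oplus\BF_2$. The element $g$ fixes no root, so its trace
on $J[2]$ is $1$. A balanced element has the same trace on an
$\BF_2\Gamma$-module as on its dual. So $g$ has trace $1$ on $I^\perp/I$ for every
isotropic $I$, while the identity has trace $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{Plarge}} for $p=2$]
Some finite quotient $\Gamma$ of $G$ has a nontrivial self-dual simple module over
$\BF_2$. The Brauer characters of the simple $\BF_2\Gamma$-modules are a basis for
the class functions on elements of odd order that are invariant under squaring.
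Comparing traces of inversion on this space shows that $\Gamma$ has a balanced
element $g\ne1$. We may take its order to be a prime $\ell$.

We claim that $G$ has a pro-$\ell$ element $h\ne1$ that is balanced in every finite
quotient. If $2$ has even order modulo $\ell$, then $-1$ is a power of $2$ modulo
every power of $\ell$, and any pro-$\ell$ lift of $g$ will do. If $2$ has odd order,
then $g$ is conjugate to $g^{-1}$. Let $Q$ be a Sylow $\ell$-subgroup of the
preimage of $\langle g\rangle$ in $G$. By the Frattini argument, some pro-$2$
element $x$ normalizes $Q$ and inverts $g$. By coprime action, $g$ has a lift
$y\in Q$ that commutes with $x^2$. Then $h=y^{-1}xyx^{-1}$ is nontrivial and is
inverted by $x$. This proves the claim.

By Artin--Schreier, $h$ has infinite order. Applying Lemma~\ref{Ltwo} to a
nontrivial image of $h^{\ell^n}$, for $n$ large, we get a Jacobian $(J,\theta)$ for
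which $|[J[2]]|\ge\#M$. For the triple $(V_2J,2e_\theta,e_\theta)$ the differences
of residues at $c=1$ and $c=2$ are $\pm[J[2]]$.
\end{proof}

\subsection{Lifting modules at odd primes}
\label{SSlift}
In this section and the next, $p$ is odd. Let $\eps$ be the quadratic character of
$\BQ(\sqrt{-p})$ if $k$ has characteristic $0$, and let $\eps=1$ otherwise. Write
the $p$-adic cyclotomic character as $\omega\eta$, where $\omega$ is the
Teichm\"uller lift of $\chi$ and $\eta$ has values in $1+p\BZ_p$. Let
$\CO=\BZ_p[\pi]$ with $\pi^2=-p$, and equip it with the symmetric form
$s(x,y)=\frac12\Tr(x\bar y)$ and the perfect alternating form
$a(x,y)=\frac12\Tr(x\bar y/\pi)$.

\begin{lemma}
\label{LCM}
The absolute Galois group of the prime field has a $\BZ_p$-linear action on $\CO$
with the following properties. The forms $s$ and $a$ have multipliers $\eta$ and
$\eta\eps$. Each $\pi^j\CO$ is stable, and the action on $\pi^j\CO/\pi^{j+1}\CO$ is
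by $\eps^j$. On an open subgroup, $\CO\otimes\BQ_p$ is isomorphic to the rational
Tate module of an elliptic curve.
\end{lemma}

\begin{proof}
In positive characteristic, let the group act by the scalar $\eta^{1/2}$ and take a
supersingular curve.

In characteristic $0$, let $K=\BQ(\sqrt{-p})$. Its class number $h$ is less than
$p$. The group $\CO^*$ is the product of its torsion subgroup and a torsion-free
pro-$p$ group $U$, namely $1+\pi\CO$ if $p>3$ and $1+3\CO$ if $p=3$. For an ideal
$\mathfrak a$ prime to $p$, write $\mathfrak a^h=(\alpha)$, and let
$\psi(\mathfrak a)$ be the $h$th root in $U$ of the projection of $\alpha$ to $U$.
By class field theory $\psi$ is a character of the absolute Galois group of $K$. It
satisfies $\psi(\bar{\mathfrak a})=\overline{\psi(\mathfrak a)}$ and
$\psi\bar\psi=\eta$. So multiplication by $\psi$ extends to an action of the
absolute Galois group of $\BQ$ in which a chosen complex conjugation acts by
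$x\mapsto\bar x$. The first two properties are clear. On the Tate module of an
elliptic curve with complex multiplication by the maximal order of $K$, the
Frobenius element at a good prime acts as a generator of the norm of that prime to
$K$. This character differs from $\psi$ by one of finite order, which gives the
third property.
\end{proof}

Let $S$ be a simple symplectic module over $\BF_p$. Its pairing induces an
involution of the finite field $F=\End_GS$. We say $S$ is of the \emph{first kind}
if the involution is trivial, and of the \emph{second kind} otherwise. Symplectic
structures on $S^n$ correspond to Hermitian forms on $F^n$ for this involution. If
$S$ is of the second kind, then its structure is unique up to isometry and $S^2$ is
never anisotropic. If $S$ is of the first kind, its pairing is the trace of an
$F$-bilinear alternating form $\beta$. In that case $S^3$ is never anisotropic, and
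$S^2$ has a unique anisotropic structure, with class
\[
n_S=[S,\Tr\beta]-[S,\Tr u\beta]\qquad(u\in F\text{ a nonsquare}).
\]

A finite group is \emph{hyperelementary} if it is the semidirect product of a
normal cyclic group of odd order and a $2$-group. We use the $2$-local form of
Solomon's induction theorem (see \cite[Chapter~8]{Isaacs}): an odd multiple of the
trivial character of a finite group $\Gamma$ is an integral combination of
characters $\Ind_H^\Gamma1$ with $H$ hyperelementary. In particular there are
hyperelementary subgroups $H_j$ with
\begin{equation}
\label{Esolomon}
1\equiv\sum_j\Ind_{H_j}^\Gamma1\pmod 2
\end{equation}
in the Grothendieck group of $\BF_p\Gamma$-modules.

Twisting by $\eps$ is an involution $w\mapsto\eps w$ of $W_p$ that preserves
$|\cdot|$. Let $R$ be the set of $w\in W_p$ for which some geometric triple has
\[
\partial e-\partial e'=w\quad\text{and}\quad\partial(pe)-\partial(pe')=\eps w.
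\]
Taking direct sums and exchanging $e$ with $e'$ shows that $R$ is a subgroup.

\begin{lemma}
\label{Llift}
Let $S$ be a simple symplectic module over $\BF_p$.
\begin{enumerate}
\item If $S$ is of the first kind, then $n_S\in R$.
\item If $S$ is of the second kind, then $[S]+[S\otimes\eps]\in R$.
\item If $S$ is of the second kind and has a nonzero symmetric form with multiplier
$\chi\eps$, then $[S]\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be a finite quotient of $G$ through which $S$, $\chi$, and $\eps$
factor, and take $H_j$ as in \eqref{Esolomon}. Each $H_j$ has a normal Sylow
$p$-subgroup, with a complement $H_j'$. Let $H_j$ act on $S$ through the retraction
$H_j\to H_j'$. This preserves the composition factors of $S$ over $F[H_j]$, and a
form with multiplier $\chi$ or $\chi\eps$ keeps that multiplier. As $H'_j$ has order
prime to $p$, the new module lifts to a free module $\Lambda_j$ over the ring of
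Witt vectors of $F$. Put
\[
\Lambda=\bigoplus_j\Ind_{H_j}^\Gamma\Lambda_j,\qquad\Lb=\Lambda/p\Lambda .
\]
By \eqref{Esolomon}, $S$ is the only composition factor of odd multiplicity in
$\Lb$, both over $F$ and over $\BF_p$. By averaging over $H'_j$ and inducing, a
nondegenerate alternating or symmetric form on $S$ with multiplier $\chi\eps^i$
gives a perfect form of the same sign on $\Lambda$ with multiplier $\omega\eps^i$.
The same construction applies to $F$-bilinear forms.

Let $V=\Lambda\otimes_{\BZ_p}\CO\otimes\BQ_p$. The lattice $\Lambda$ and its forms
descend to a finitely generated subfield $k_0$. Over a finite separable extension of
$k_0$, the space $V$ is the Tate module of a power of an elliptic curve. So over
$k_0$ it is a summand of the Tate module of the restriction of scalars of that
power. Any two of the forms on $V$ constructed below thus give a geometric triple.

Let $b$ be a perfect alternating form on $\Lambda$ with multiplier $\omega$. Then
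$b\otimes s$ is a symplectic form on $V$. The dual of $\CO$ for $s$ is
$\pi^{-1}\CO$, and the dual of $\pi^{-1}\CO$ for $ps$ is $\pi^{-2}\CO$. Therefore
\begin{equation}
\label{Eresidues}
\partial(b\otimes s)=\eps[\Lb,b],\qquad\partial(pb\otimes s)=[\Lb,b].
\end{equation}

For (1), let $\tilde\beta$ be the form on $\Lambda$ obtained from $\beta$, and let
$\tilde u$ lift $u$. Apply \eqref{Eresidues} to the traces of $\tilde\beta$ and
$\tilde u\tilde\beta$. We see that $R$ contains
$[\Lb,\Tr\tilde\beta]-[\Lb,\Tr u\tilde\beta]$. As a module with an $F$-bilinear
form, $\Lb$ is Witt equivalent to an orthogonal sum of simple $F[G]$-modules
$(T,\beta_T)$, among which only $S$ occurs an odd number of times. The class
$[T,\beta_T]-[T,u\beta_T]$ corresponds to a binary Hermitian form
$\langle t,-ut\rangle$ over the finite field $\End_{F[G]}T$. It is therefore
independent of $\beta_T$ and is killed by $2$. So our element of $R$ is $n_S$.

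By (1), $R$ contains every class in which all simple symplectic modules have even
multiplicity. The forms $pb\otimes s$ and $b\otimes s$ show that
$[\Lb,b]-\eps[\Lb,b]\in R$, and (2) follows.

In case (3), $\Lambda$ has a perfect symmetric form $b'$ with multiplier
$\omega\eps$. Then $e'=b'\otimes a$ is a symplectic form on $V$ for which
$\Lambda\otimes\CO$ is self-dual, so $\partial e'=0$. The reduction of this lattice
has the Lagrangian $\Lb\otimes(\pi\CO/p\CO)$, so $\partial(pe')=0$ as well. The forms
$pb\otimes s$ and $e'$ show that $[\Lb,b]\in R$, and (3) follows.
\end{proof}

\subsection{The remaining modules}
Lemma~\ref{Llift} may miss some modules of the second kind. We now show that this
can happen only if there are infinitely many modules of the first kind. Until the
last proof of this section, $k$ has characteristic $0$ and representations are
taken over $\Fb$, with open kernel. A representation is \emph{$\xi$-symplectic} if
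it has a nondegenerate alternating form with multiplier $\xi$; this property is
preserved by induction. Let $\CS(G)$ be the set of isomorphism classes of
irreducible $\chi$-symplectic representations of $G$. We write $\varphi^{(q)}$ for
the twist of $\varphi$ by the $q$th power map of $\Fb$, we put $i=\sqrt{-1}$, and we
let $E_t$ be the elliptic curve $y^2=x^3-tx$.

\begin{lemma}
\label{Lbase}
Let $H$ be a closed subgroup of $G$ and let $H_0\subset H$ be open of index $2$.
Then $H$ has a two-dimensional representation with determinant $\chi$ that is
irreducible or is induced from $H_0$.
\end{lemma}

\begin{proof}
Let $k_1$ and $k_1(\sqrt t)$ be the fixed fields of $H$ and $H_0$, and let $\kappa$
be the quartic Kummer character of $t$ over $k_1(i)$.

Suppose $i\notin k_1$. Then $E_1[p]\otimes\Fb$ is induced from a character $\psi$
over $k_1(i)$, and $E_t[p]\otimes\Fb$ is induced from $\psi\kappa^{\pm1}$. If
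$k_1(\sqrt t)=k_1(i)$ we are done. Otherwise $\kappa$ has order $4$ and is conjugate
under $H$ to its inverse. The two inducing characters cannot then both be
$H$-invariant, so one of the two representations is irreducible.

Suppose $i\in k_1$, so that every quadratic character of $H$ is a square. If
$\chi=\alpha^2$ on $H$, take $\alpha\kappa\oplus\alpha\kappa^{-1}$. Assume instead that
$\chi$ is not a square on $H$. The obstruction to $\chi$ being a square over $\BQ$ is
a $2$-torsion Brauer class, and is therefore split by a quadratic field. So
$\chi=\alpha^2$ on a subgroup of index $2$ in $H$. The character $\alpha$ cannot
extend to $H$, so $\Ind\alpha$ is irreducible. Its determinant has square $\chi^2$,
so it is $\chi$ times a square, and a twist of $\Ind\alpha$ has determinant $\chi$.
\end{proof}

For a prime $\ell$, let $G_\ell$ be the subgroup of $G$ on which the $\ell$-adic
cyclotomic character takes values of finite order. The quotient $G/G_\ell$ is
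trivial or isomorphic to $\BZ_\ell$.

\begin{lemma}
\label{Ldihedral}
Let $\ell\ne p$, let $U_0\subset U$ be open subgroups of $G_\ell$ with $[U:U_0]=2$,
and let $x\in U\setminus U_0$. If some nonzero homomorphism
$\kappa\colon U_0\to\BZ_\ell$ satisfies $\kappa^x=-\kappa$, then $\CS(G)$ is
infinite.
\end{lemma}

\begin{proof}
Let $D\subseteq U_0$ be open and normal in $G_\ell$. Let $H_0$ and $H$ be the
stabilizers in $G_\ell$ of $\kappa|_D$ and of $\{\pm\kappa|_D\}$, so that
$[H:H_0]=2$. Composing $\kappa$ with the transfer from $H_0$ to $D$ gives a
homomorphism $\kappa_0\colon H_0\to\BZ_\ell$ that restricts to $[H_0:D]\kappa$ on $D$.
The composition of $\kappa_0$ with the transfer from $H$ to $H_0$ vanishes on $D$,
and hence everywhere. Put $\theta=\zeta^{\kappa_0}$, where $\zeta\in\Fb$ has order
$\ell^n$. Then $\theta$ is trivial on the image of the transfer, and so
$\Ind_{H_0}^H\theta$ is orthogonal.

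Let $\rho$ be given by Lemma~\ref{Lbase}. If $\rho$ is induced from a character
$\alpha$ of $H_0$, then $\Ind_{H_0}^H(\alpha\otimes\theta)$ has determinant $\chi$.
If not, then $\alpha=\rho|_{H_0}$ is irreducible and
$\Ind_{H_0}^H(\alpha\otimes\theta)=\rho\otimes\Ind_{H_0}^H\theta$. In both cases
$\tau=\Ind_{H_0}^{G_\ell}(\alpha\otimes\theta)$ is $\chi$-symplectic. Let
$D'\subseteq D$ be an open normal subgroup of $G_\ell$ on which $\alpha$ is trivial.
For large $n$ the stabilizer of $\theta|_{D'}$ is $H_0$, so $\tau$ is irreducible by
Clifford theory. The order of $\theta|_{D'}$ tends to infinity with $n$, so we obtain
infinitely many $\tau$.

The stabilizer $G_\tau$ of $\tau$ in $G$ is open. As $G_\tau/G_\ell$ is trivial or
$\BZ_\ell$, the representation $\tau$ extends to $G_\tau$. The form on $\tau$ is
unique up to a scalar, so the extension is $\chi\xi$-symplectic for a character $\xi$
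of $G_\tau/G_\ell$. This character is a square, so after a twist we may take
$\xi=1$. Induction to $G$ now gives an element of $\CS(G)$ whose restriction contains
$\tau$. Each element of $\CS(G)$ accounts for only finitely many $\tau$.
\end{proof}

\begin{lemma}
\label{Lrigid}
Suppose $\CS(G)$ is finite. Let $P$ be a Sylow $2$-subgroup of $G$, let
$u\colon P\to\BZ_2^*$ be the $2$-adic cyclotomic character, and let $A=\ker u$.
\begin{enumerate}
\item In a finite quotient of $G$, no nontrivial element of order prime to $2p$ is
conjugate to its inverse.
\item The group $A$ is abelian and torsion-free. An element $\sigma\in P$ acts on it
trivially if $u(\sigma)=-1$, and as multiplication by $u(\sigma)$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose (1) fails. Then some $g$ of odd prime order $\ell\ne p$ is inverted by a
$2$-element $x$. Both lie in the image of $G_\ell$, because $G/G_\ell$ is an abelian
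pro-$\ell$ group. Let $U$ and $U_0$ be the preimages in $G_\ell$ of
$\langle g,x\rangle$ and $\langle g,x^2\rangle$. There is a nonzero
$f\colon U_0\to\BZ/\ell$ with $f^x=-f$. The subgroup of $U_0$ fixing
$\mu_{\ell^\infty}$ has index prime to $\ell$, and on it $f$ lifts to $\BZ_\ell$ by
Kummer theory. By transfer, $f$ has a lift $\kappa\colon U_0\to\BZ_\ell$. Then
$\kappa-\kappa^x\ne0$ contradicts Lemma~\ref{Ldihedral}.

For (2), let $U_0$ be an open subgroup of $A$ that has index $2$ in a subgroup $U$ of
$P\cap G_2$, and let $x\in U\setminus U_0$. Every character of $U_0$ factors through
the Kummer homomorphism $\kappa\colon U_0\to\BZ_2$ of an element $t$ of its fixed
field. Choose an open normal subgroup $D$ of $G_2$ that fixes $t$ and
$\mu_{2^\infty}$ and satisfies $D\cap U\subseteq U_0$. Then $\kappa$ is defined on
$U_0D$, and Lemma~\ref{Ldihedral} for $U_0D\subset UD$ gives $\kappa-\kappa^x=0$. So
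every character of $U_0$ is $U$-invariant. It follows that no character of a proper
open subgroup of $A$ induces irreducibly to $A$. Irreducible representations of
finite $2$-groups are monomial, so $A$ is abelian. Taking $U_0=A$ shows that elements
with $u=-1$ centralize $A$. By Artin--Schreier, $A$ is torsion-free.

Now let $u(\sigma)\ne\pm1$. Write $A$ additively, and let $T$ be its endomorphism
$\sigma-u(\sigma)$. Put $A'=2A+TA$, and let $H$ be the closed subgroup generated by
$A'$ and $\sigma$. As $H/A'\cong\BZ_2$, restriction maps $H^1(H,\mu_{2^\infty})$ onto
the $\sigma$-invariants in $H^1(A',\mu_{2^\infty})$, which form the Pontryagin dual
of $A'/TA'$. By Kummer theory $H^1(H,\mu_{2^\infty})$ is divisible, so $A'/TA'$ is
torsion-free. Since $2TA\subseteq TA'$, we get $TA=TA'=2(TA)+T(TA)$. Nakayama's lemma
for compact modules gives $TA=0$.
\end{proof}

\begin{lemma}
\label{Lsylow}
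With the hypothesis and notation of Lemma~\textup{\ref{Lrigid}}, every irreducible
$\chi\eps$-symplectic representation $\tau$ of $P$ satisfies
$\tau\otimes\eps\cong\tau$ or $\tau^{(p)}\cong\tau$.
\end{lemma}

\begin{proof}
Realize $\tau$ and its form on a space of dimension $2n$ over a finite field $\BF_q$.
The number of decompositions of this space into mutually orthogonal planes is
\[
q^{n^2-n}\prod_{j=1}^n\frac{q^{2j}-1}{j(q^2-1)},
\]
which is odd. So $P$ preserves one of them. Hence $\tau$ is induced from an
irreducible two-dimensional representation $\rho$, with determinant $\chi\eps$, of an
open subgroup $H$. It suffices to prove the assertion for $\rho$.

The group $H$ is not abelian, so $A_H=A\cap H$ is nonzero and some $\sigma\in H$ has
$u(\sigma)\ne\pm1$. If some $x\in H$ had $u(x)=-1$, then by Lemma~\ref{Lrigid} the
element $\sigma x$ would act on $A_H$ both by $u(\sigma)$ and by $-u(\sigma)$, which
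is impossible. So $H/A_H\cong\BZ_2$. We take $\sigma$ to generate this quotient and
write $u=u(\sigma)$. The group $A_H$ cannot act by scalars, so $\rho$ is induced from
a character $\theta$ of the closed subgroup $H'$ generated by $A_H$ and $\sigma^2$.
On $A_H$ we have
\[
\theta^\sigma=\theta^u,\qquad\theta^{u+1}=\chi\eps,\qquad\theta^{u-1}\ne1,\qquad
\eps=\chi^{(p-1)/2}.
\]
If $\eps$ is trivial on $A_H$, then it is trivial on $H'$ and
$\rho\otimes\eps\cong\rho$. So we may assume that the order of $\chi$ on $A_H$ is the
exact power $2^a$ of $2$ dividing $p-1$.

Suppose $p\equiv1\bmod4$, so that $a\ge2$. As $\chi$ is invariant under conjugation,
$u\equiv1\bmod 2^a$. Hence $\theta$ has order $2^{a+1}$ on $A_H$, and there
$\theta^{u-1}=\theta^{2^a}=\eps$. Both $\theta^\sigma/\theta$ and $\eps$ are trivial at
$\sigma^2$, so they agree on $H'$. Thus $\rho\otimes\eps\cong\rho$.

Suppose $p\equiv3\bmod4$. Then $\chi\eps=1$ on $P$, and the displayed relations give
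$u\equiv3\bmod4$. The group $A_H$ acts on $E_1[p]$ through a character $\psi$ with
values in $\BF_p[i]^*$ and with $\psi^{p+1}=\chi\ne1$. Since $\sigma$ moves $i$, we
have $\psi^u=\psi^\sigma=\psi^p$. The order of $\psi$ is a power of $2$ not dividing
$p+1$, so $u+1$ and $p+1$ have the same $2$-adic valuation. Hence
$\theta^{p+1}=1$ on $A_H$. Moreover $\rho(\sigma^2)=-\det\rho(\sigma)=-1$, and $\rho$
has trace $0$ outside $H'$. So all traces of $\rho$ lie in $\BF_p$, and
$\rho^{(p)}\cong\rho$.
\end{proof}

\begin{lemma}
\label{Lexceptional}
Suppose $G$ has an irreducible $\chi\eps$-symplectic representation $\varphi$ such
that $\varphi\otimes\eps\cong\varphi^{(q)}\not\cong\varphi$ for a power $q$ of $p$.
Then $\CS(G)$ is infinite.
\end{lemma}

\begin{proof}
Suppose $\CS(G)$ is finite. Let $\Gamma$ be a finite quotient through which
$\varphi$, $\chi$, and $\eps$ factor. For $H\subseteq\Gamma$, consider the involution
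$\tau\mapsto\tau^*\otimes\chi\eps$ of the Grothendieck group of $H$, and let $\CR(H)$
be the group of its fixed points modulo norms. This is an $\BF_2$-vector space with
basis the irreducible representations fixed by the involution. Restriction and
induction act on these spaces, and $y=[\varphi]+[\varphi\otimes\eps]$ is nonzero in
$\CR(\Gamma)$.

Let $\Phi$ be the set of irreducible representations of $P$ that are fixed by the
involution and have odd multiplicity in $\varphi$. They are all
$\chi\eps$-symplectic, because an orthogonal constituent of a semisimple symplectic
representation has even multiplicity. By hypothesis $\Phi\otimes\eps=\Phi^{(q)}$, and
by Lemma~\ref{Lsylow} this set contains $\Phi$. So $\Phi\otimes\eps=\Phi$, and $y$
restricts to zero on every $2$-subgroup of $\Gamma$.

Let $H\subseteq\Gamma$ be hyperelementary. Its normal Sylow $p$-subgroup acts
trivially on irreducible representations. By Lemma~\ref{Lrigid}(1), the quotient by
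that subgroup is a direct product $C\times Q$, with $C$ cyclic of odd order and $Q$ a
$2$-group. On each basis element of $\CR(H)$ the group $C$ acts through the unique
square root of $\chi\eps|_C$. Thus $\CR(H)\to\CR(Q)$ is injective, and $y$ restricts
to zero on $H$. Multiplying \eqref{Esolomon} by $y$ gives $y=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{Plarge}} for odd $p$]
Here $k$ again has any characteristic. We need an element $w\in R$ with
$|w|\ge\#M$. If there are infinitely many simple modules $S$ of the first kind, a sum
of sufficiently many $n_S$ will do. So assume there are finitely many. Then $\CS(G)$
is finite, since each of its elements, realized over its field of definition, is a
simple symplectic $\BF_p[G]$-module of the first kind.

We claim that Lemma~\ref{Llift}(3) applies to every $S$ of the second kind with
$S\otimes\eps\cong S$. Such an $S$ has a nonzero form $b'$ with multiplier
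$\chi\eps$. If it has no symmetric one, then $b'(cx,y)$ is alternating for every
$c\in F=\End_GS$, so $b'$ is the trace of an $F$-bilinear alternating form. Thus
$\varphi=S\otimes_F\Fb$ is irreducible and $\chi\eps$-symplectic. Write $\#F=q^2$.
Since $S$ is of the second kind,
$\varphi^{(q)}\cong\varphi^*\otimes\chi\cong\varphi\otimes\eps$. Since $F$ is the field
of definition of $\varphi$, we have $\varphi^{(q)}\not\cong\varphi$. This is absurd in
positive characteristic, where $\eps=1$, and it contradicts
Lemma~\ref{Lexceptional} in characteristic $0$.

Now take a finite set of simple symplectic modules that contains those occurring in
$M$ and is stable under twisting by $\eps$. Let $w$ be the sum of the classes $n_S$
for its members of the first kind and the classes $[S]$ for its members of the second
kind. Then $w\in R$ by Lemma~\ref{Llift} and the claim. The module $M$ contains each
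member of the first kind at most twice and each member of the second kind at most
once, so $|w|\ge\#M$.
\end{proof}

\subsection{Proof of Theorem~\ref{Tmain}}
\label{SSproof}
Clearly (b) implies (a). Suppose $X$ is $N$-obstructed, and let $\lambda$ be a
polarization of $X$. By Lemmas~\ref{Lchar} and~\ref{Lfinite}, $N$ is invertible in
$k$ and $k$ is not algebraic over a finite field. For each $p$ dividing $N$, some
polarization in the isogeny class has degree with $p$-part $|\partial e_\lambda|$. So
$N$ divides the order of the orthogonal sum, over these $p$, of the anisotropic
modules in the classes $\partial e_\lambda\in W_p$. This is (c).

Now assume (c), and let $\Sigma$ be the set of primes dividing $N$. For each
$p\in\Sigma$, Proposition~\ref{Plarge} gives a geometric triple $(V,e,e')$ such that
the $p$-part of $N$ divides $|\partial(ce)-\partial(ce')|$ for all $c$. We may use one
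finitely generated subfield $k_0$ and one abelian variety $B$ over $k_0$ for all of
these triples, and by (c) we may take $k_0$ to be infinite.

Write $V_pB=V\oplus V'$ over $k_0$. As $V_pB$ is semisimple and both $V_pB$ and $V$
have symplectic forms, $V'\cong V'^*(1)$. Hence $V_p(B^2)$ has a symplectic form $f_p$
that is the orthogonal sum of $e$, of $-e'$, and of a hyperbolic form on
$V'\oplus V'$. It satisfies $\partial(cf_p)=\partial(ce)-\partial(ce')$. We apply
Lemma~\ref{Lapprox} and Proposition~\ref{Ptransfer} to $B^2$ over $k_0$ and then
extend scalars. This gives a polarized variety $(X,\mu)$ over $k$ with
$\End X_{\kb}=\BZ$ and
\[
\partial(ce_\mu)=\partial(ce')-\partial(ce)\qquad(p\in\Sigma,\ c\in\BQ_p^*).
\]
If $f\colon X\to Y$ is an isogeny and $\nu$ is a polarization of $Y$, then
$f^*\nu=c\mu$ for a positive rational number $c$. By \eqref{Edivides}, $N$ divides
$\deg\nu$.\qed

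\section{Fields over which every isogeny class is principally polarizable}
\label{PARTfields}

\subsection{Proof of Theorem~\ref{Tfields}}
If $k$ is separably closed or real closed, then $\#G\le2$. Every simple
$\BF_p[G]$-module is then one-dimensional, so none is symplectic and every $W_p$
vanishes. We can therefore remove the primes from the degree of a polarization one at
a time, using Lemma~\ref{Lchar} for the characteristic.

Otherwise $G$ is infinite, and by Theorem~\ref{Tmain} it suffices to find one prime
$p$, invertible in $k$, with $W_p\ne0$. Let $P$ be a Sylow $2$-subgroup of $G$.

\medskip\noindent\emph{Case 1: $k$ has positive characteristic, or $P=1$.}
Here $G$ is torsion-free. Fix a proper open normal subgroup of $G$. By compactness,
there is a finite quotient $\Gamma$ in which the image $D$ of this subgroup is proper
and contains all involutions. If every complex irreducible character of $\Gamma$ were
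orthogonal, the Frobenius--Schur formula would give
\[
\#\{x\in\Gamma:x^2=1\}=\sum_{\varphi\in\operatorname{Irr}\Gamma}\varphi(1)
>\sum_{\theta\in\operatorname{Irr}D}\theta(1)\ge\#\{x\in D:x^2=1\},
\]
which is false. (The strict inequality holds because every $\theta$ occurs in some
$\varphi|_D$, and the trivial character occurs in at least two.) So some $\varphi$ is
not orthogonal.

Choose a prime $p$ congruent to $-1$ modulo $8\,\#\Gamma$, and also modulo the
characteristic if this is positive. In that case the characteristic is a square
modulo $p$. So in either case $\chi$ has odd order, and $\chi=\alpha^2$ for a
character $\alpha\colon G\to\BF_p^*$. The reduction of $\varphi$ modulo $p$ is
irreducible and satisfies $\varphi^{(p)}\cong\varphi^*$. If $\varphi$ is real, the
reduction is defined over $\BF_p$ and has an invariant alternating form. If not, it
has field of definition $\BF_{p^2}$ and an invariant skew-Hermitian form, whose trace
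is alternating. In both cases its twist by $\alpha$ is a simple symplectic module.

\medskip\noindent\emph{Case 2: $k$ has characteristic $0$ and $P$ is not normal.}
Then $G$ has a finite quotient of even order with no nontrivial normal $2$-subgroup.
By the Baer--Suzuki theorem, an involution of this quotient inverts a nontrivial
element of odd order. Lemma~\ref{Ltwo} gives $W_2\ne0$.

\medskip\noindent\emph{Case 3: $k$ has characteristic $0$ and $P\ne1$ is normal.}
A real closed field has no nontrivial automorphisms over a subfield over which it is
algebraic, and $G$ is infinite, so $P$ is infinite. Let $k_1$ be its fixed field. We
first find a simple symplectic module $S$ over $k_1$ for $p=3$. If some $t\in k_1$ is
not a square in $k_1(i)$, then over $k_1(i)$ the modules $E_1[3]$ and $E_t[3]$ are
given by $\BF_9^*$-valued characters whose ratio has order $4$, so one of them is
simple. If there is no such $t$, then $k_1$ has only one quadratic extension, so
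$P\cong\BZ_2$. In that case let a generator $\sigma$ act on $S=\BF_9$ by an element
outside $\BF_3$ with norm $\chi(\sigma)$.

Pass to a finite quotient of $G$ through which $\chi$ and the action of $P$ on $S$
factor, and induce $S$ from the image of $P$. The result is a symplectic module over
$k$. Its restriction to $P$ contains $S$ with multiplicity dividing the index of that
image, which is odd. So its class in $W_3$ is nonzero.\qed

\subsection{Two families of examples}
We first verify the assertion about valued fields made in the introduction.

\begin{proposition}
\label{Pvaluation}
If $k$ has a discrete valuation whose residue characteristic does not divide $N$, then
the conditions of Theorem~\textup{\ref{Tmain}} hold.
\end{proposition}

\begin{proof}
The field $k$ is not algebraic over a finite field. Let $t$ be a uniformizer, let $p$
divide $N$, and let $\ell$ be a large prime modulo which $p$ is a nonsquare. The curve
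$y^2+y=x^\ell$ has good reduction, and the Tate module of its Jacobian is free of rank
one over $\BZ_p\otimes\BZ[\zeta_\ell]$. So if $J$ is the Jacobian of the twist
$y^2+y=tx^\ell$, inertia acts on $J[p]\cong\BZ[\zeta_\ell]/p$ through the full group of
$\ell$th roots of unity. Since $-1$ is a power of $p$ modulo $\ell$, this is a sum of
distinct self-dual simple modules for the inertia group. Therefore $J[p]$ is
anisotropic, of order $p^{\ell-1}$. Take the orthogonal sum of these modules over the
primes dividing $N$.
\end{proof}

Finally, Theorem~\ref{Tfields} is false without its hypothesis on $k$.

\begin{proposition}
Let $r$ and $\ell$ be distinct primes with $\ell$ odd, and let $k$ be the union of the
fields $\BF_{r^n}$ with $\ell\nmid n$. Then $G\cong\BZ_\ell$, and every isogeny class
over $k$ contains a principally polarized variety.
\end{proposition}

\begin{proof}
It suffices to treat a simple variety. Choose a model over a subfield $\BF_q$ with
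Weil number $\pi$ such that $K=\BQ(\pi)$ has least degree. Then $K=\BQ(\pi^n)$ for all
$n$ prime to $\ell$. By \cite[Theorem~1.1]{HoweFinite}, we are done if $K$ is totally
real. Otherwise $K$ is a CM-field with real subfield $K^+$. By the same theorem, we
are then done if $K/K^+$ is ramified at a finite prime, or if a prime of $K^+$ inert
in $K$ divides $\pi^n-\bar\pi^n$ for some $n$ prime to $\ell$. Put
$z=\pi/\bar\pi=\pi^2/q$. If $z$ is a root of unity, then $K$ is generated by a root of
unity of $\ell$-power order, and $K/K^+$ is ramified over $\ell$.

If not, then $z$ has nonzero valuation at a prime over $r$. That prime is unramified
in $K(\mu_{\ell^\infty})$, so there is a largest $b$ for which $z$ is an $\ell^b$th
power in this field. For large $a$, the root $w=z^{1/\ell^a}$ has degree $\ell^{a-b}$
over both $K(\mu_{\ell^a})$ and $K(\mu_{\ell^\infty})$. So the Galois extension
$K(\mu_{\ell^a},w)$ of $K^+$ does not contain $\mu_{\ell^{a+1}}$. By Chebotarev's
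theorem, there is a prime $v\nmid r\ell$ of $K^+$ with a Frobenius element that acts
as complex conjugation on this extension but not on $\mu_{\ell^{a+1}}$. Then $v$ is
inert in $K$, and if $Q$ is its norm then $n=(Q+1)/\ell^a$ is an integer prime to
$\ell$. Since $\bar w=w^{-1}$, we have $z^n=w^{Q+1}\equiv1\bmod v$. Thus $v$ divides
$\pi^n-\bar\pi^n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT}
E.~Bayer-Fluckiger and L.~Taelman, \emph{Automorphisms of even unimodular lattices
and equivariant Witt groups}, J. Eur. Math. Soc. \textbf{22} (2020), 3467--3490.

\bibitem{BS}
A.~R. Booker and A.~V. Sutherland, \emph{$L$-functions from nothing},
arXiv:2612.02193.

\bibitem{CG}
C.~Ciliberto and G.~van der Geer, \emph{On the Jacobian of a hyperplane section of a
surface}, in: Classification of Irregular Varieties, Lecture Notes in Math.
\textbf{1515}, Springer, 1992, 33--40.

\bibitem{Dress}
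A.~Dress, \emph{Induction and structure theorems for orthogonal representations of
finite groups}, Ann. of Math. \textbf{102} (1975), 291--325.

\bibitem{FW}
G.~Faltings, G.~W\"ustholz, et al., \emph{Rational Points}, Vieweg, 1984.

\bibitem{HoweFinite}
E.~W. Howe, \emph{Kernels of polarizations of abelian varieties over finite fields},
J. Algebraic Geom. \textbf{5} (1996), 583--608.

\bibitem{Howe}
E.~W. Howe, \emph{Isogeny classes of abelian varieties with no principal
polarizations}, in: Moduli of Abelian Varieties, Progr. Math. \textbf{195},
Birkh\"auser, 2001, 203--216; corrigendum (2022) in arXiv:math/0002232.

\bibitem{Isaacs}
I.~M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem{Mumford}
D.~Mumford, \emph{Abelian Varieties}, 2nd ed., Oxford University Press, 1974.

\bibitem{Qiu}
C.~Qiu, \emph{A note on Jacobians with prescribed factors}, arXiv:2606.04344.

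\bibitem{QSS}
H.-G. Quebbemann, W.~Scharlau, and M.~Schulte, \emph{Quadratic and Hermitian forms in
additive and abelian categories}, J. Algebra \textbf{59} (1979), 264--289.

\bibitem{Serre}
J.-P. Serre, \emph{Lectures on the Mordell--Weil Theorem}, Vieweg, 1989.

\bibitem{SZ1}
A.~Silverberg and Yu.~G. Zarhin, \emph{Polarizations on abelian varieties and
self-dual $\ell$-adic representations of inertia groups}, Compositio Math.
\textbf{126} (2001), 25--45.

\bibitem{SZ2}
A.~Silverberg and Yu.~G. Zarhin, \emph{Polarizations on abelian varieties}, Math.
Proc. Cambridge Philos. Soc. \textbf{133} (2002), 223--233.

\bibitem{Zarhin}
Yu.~G. Zarhin, \emph{Abelian varieties over fields of finite characteristic}, Cent.
Eur. J. Math. \textbf{12} (2014), 659--674.

\end{thebibliography}

\end{document}
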